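\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[onehalfspacing]{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}

\title{\textbf{A Static Folk Theorem for Every Continuation Equilibrium in Games Played Through Agents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Leal (2024) show that competing mechanisms support every allocation that is individually rational for principals and consistent with agents' maximization (PIR-AM), provided that agents select a truthful continuation equilibrium. We remove this proviso by letting mechanisms use lotteries. We characterize exactly the allocations that can be supported so that no principal gains from any deviation in any continuation equilibrium. They are the PIR-AM allocations that satisfy a tie-breaking condition, which is vacuous when all agents earn rents. In the interior of the PIR-AM set, the allocation can also be made the only outcome that survives two rounds of strict dominance among the agents. Two principals and two agents suffice. Agents may correlate their play, and a deviator may make private disclosures.

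\medskip
\noindent\textit{Keywords}: competing mechanisms, folk theorem, strong robustness, collusion

\noindent\textit{JEL classifications}: C72, D43, D82, D86
\end{abstract}

\section{Introduction}

When several principals deal with the same agents, the agents know what each principal has offered. A principal can use their knowledge to retaliate against a rival whose offer he never sees. Han and Leal (2024) develop this idea for the Games Played Through Agents (GPTA) of Prat and Rustichini (2003). In their deviator-reporting mechanisms (DRMs), agents name the deviator, and the other principals then pay for actions that hurt him. The result is a static folk theorem: the truthful equilibrium allocations are exactly the PIR-AM allocations.

Truthful reporting is only one of the agents' equilibria. They can also agree to conceal a deviation, or to report one that never happened and collect the punishment payments. Han and Leal point out this limitation. In their experiment, the predicted probability of a jointly false report, when both agents would gain from it, rises from about 9\% to almost 20\% with experience. This raises the question of how much of the folk theorem is left when principals cannot choose the agents' equilibrium.

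We show that almost all of it is left. Theorem \ref{thm:robust} characterizes the allocations that can be supported so that no deviation is profitable in \emph{any} continuation equilibrium. Beyond PIR and AM, the only requirement is that no principal gains when agents who earn no rent break their ties differently. The characterization includes the boundary of the PIR-AM set and needs no assumption on payoffs.

Theorem \ref{thm:full} also removes false reports on the equilibrium path. Every allocation in the interior of the PIR-AM set can be supported in this robust way by mechanisms under which two rounds of strict dominance leave no other outcome. No self-enforcing agreement among the agents can then change the allocation or reward a deviator. None of the three families of inequalities that define the interior can be made weak.

Our mechanisms use non-negative transfers and one round of messages, as DRMs do. Unlike DRMs, they use real-valued messages and lotteries, which each principal draws independently. They are continuous and have compact message sets, so no deviation is deterred by making equilibrium fail to exist. Going beyond DRMs is unavoidable. If some agent has two actions, deterministic mechanisms with pure reports robustly support no interior allocation.

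Section \ref{sec:GPTA} describes the environment. Section \ref{sec:CM} states the results and explains the constructions. Section \ref{sec:concl} concludes. Proofs are in the Appendix.

\subsection{Literature Review}

The folk theorems of Yamashita (2010), Peters and Troncoso-Valverde (2013), and Han and Leal (2024) choose a suitable continuation equilibrium after each deviation. Requiring deviations to fail in all continuation equilibria is the \emph{strong robustness} of Epstein and Peters (1999) and Han (2007). Han (2007) shows that, under complete information and with contractible efforts, strongly robust pure-strategy equilibria in single incentive contracts survive deviations to complex mechanisms. We ask which allocations are strongly robust when complex mechanisms are also used on the path.

The closest work on that question is Han (2023). He assumes that each agent's utility is additively separable in the principals' decisions, and proves a folk theorem for a weaker notion of robustness that holds fixed the communication with non-deviators. He also shows that, in his setting, unique implementation leaves only equilibrium allocations of the game in direct mechanisms. In a GPTA, separability fails because one action responds to all offers. Our mechanisms exploit this link, and uniqueness turns out to be compatible with a folk theorem.

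Attar, Campioni, and Piaser (2019) and Attar, Campioni, Mariotti, and Pavan (2023) show that a principal's private signals to agents can overturn folk theorems. We allow a deviator to send such signals.

Several of our tools are borrowed. We elicit forecasts with the score of Brier (1950), and valuations with a random offer in the spirit of Becker, DeGroot, and Marschak (1964). Breaking an unwanted equilibrium through a preference reversal goes back to Maskin (1999). The use of unlikely tests and transfers to obtain uniqueness follows Abreu and Matsushima (1992) and Chen, Kunimoto, Sun, and Xiong (2022). Those papers have a single designer. Here each designer may defect and rewrite his part of the agents' game.

\section{Games Played Through Agents\label{sec:GPTA}}

There are $M\geq2$ principals, indexed by $\mathcal M$, and $N\geq2$ agents. Agent $n$ has a finite action set $S_n$ with at least two elements, and $S=\prod_nS_n$. A transfer schedule from principal $m$ to agent $n$ is a function $t^m_n:S_n\to\mathbb R_+$. At the action profile $a$, principal $m$ receives $G^m(a)-\sum_nt^m_n(a_n)$ and agent $n$ receives $F_n(a_n)+\sum_mt^m_n(a_n)$. All players maximize expected payoffs.

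An allocation $(s,d)\in S\times\mathbb R_+^{M\times N}$ lists the actions taken and the amounts paid. We write
\[
u_n=F_n(s_n)+\sum_md^m_n,\qquad v^m=G^m(s)-\sum_nd^m_n
\]
for its payoffs, and set $\overline F_n=\max F_n$ and $\underline G^m=\min G^m$.

Let $\hat S(t)$ be the set of action profiles that are optimal for the agents given schedules $t$. In Han and Leal (2024), an allocation satisfies AM if there is a $t$ with $s\in\hat S(t)$ and $d^m_n=t^m_n(s_n)$ for all $m,n$. It satisfies PIR if, for all $m$,
\[
v^m\geq\underline V^m\equiv\inf_{t^{-m}}\sup_{t^m}\min_{a\in\hat S(t)}\Big[G^m(a)-\sum_nt^m_n(a_n)\Big].
\]
Their folk theorem says that the set $Z^*$ of PIR-AM allocations is the set of truthful equilibrium allocations with DRMs. This set has a simple form.

\begin{lemma}\label{lem:Z}
$Z^*=\{(s,d):u_n\geq\overline F_n\text{ for all }n,\ v^m\geq\underline G^m\text{ for all }m\}$.
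\end{lemma}

\begin{proof}
See Appendix A.
\end{proof}

Agent $n$ \emph{earns a rent} if $u_n>\overline F_n$. An allocation is \emph{interior} if
\begin{equation}\label{interior}
u_n>\overline F_n,\qquad d^m_n>0,\qquad v^m>\underline G^m\qquad\text{for all }m,n.
\end{equation}
If an allocation in $Z^*$ satisfies PIR strictly, any sufficiently small increase in all transfers makes it interior.

\section{Competing mechanisms\label{sec:CM}}

\subsection{Competition with Random Mechanisms}

A mechanism $\gamma^m$ consists of a measurable message set for each agent, a random \emph{seed} $\omega^m$, and a measurable map from the messages and the seed to schedules $(t^m_1,\dots,t^m_N)$. The game runs as follows.
\begin{enumerate}
\item Principals simultaneously choose mechanisms, which the agents observe.
\item Each agent $n$ sends a private message $c^m_n$ to each principal $m$.
\item Schedules are realized, and the agents observe them and choose actions.
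\end{enumerate}
The \emph{message game} is the game at stage 2. In it, agent $n$ chooses $c_n=(c^m_n)_m$ and receives
\begin{equation}\label{payoff}
\E\max_{a_n\in S_n}\Big[F_n(a_n)+\sum_mt^m_n(a_n)\Big].
\end{equation}

Agents may condition their messages on arbitrarily correlated signals, represented by $\sigma$-fields $\mathcal F_1,\dots,\mathcal F_N$. On the equilibrium path, the seeds are independent of one another and of the signals. After a deviation by $m$, we require only that the other principals' seeds be independent of one another and of
\[
\mathcal G=\sigma(\omega^m,\mathcal F_1,\dots,\mathcal F_N).
\]
A deviator may therefore privately disclose information about his seed. A message that he sends to himself, as in Han and Leal's general game, can be treated as part of his seed.

\begin{definition}
A continuation equilibrium consists of such signals, $\mathcal F_n$-measurable messages $c_n$, and random actions $a_n$, such that for every $n$:
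\begin{enumerate}
\item $a_n$ maximizes $F_n+\sum_mt^m_n$ almost surely;
\item no other $\mathcal F_n$-measurable choice of $c_n$ increases (\ref{payoff}).
\end{enumerate}
It yields $(s,d)$ if, almost surely, $a=s$ and $t^m_n(s_n)=d^m_n$ for all $m,n$.
\end{definition}

This covers pure, mixed, and correlated equilibria, with any tie-breaking.

Call a mechanism \emph{continuous} if its message sets are compact metric spaces, its transfers are bounded, and the law of its schedules is weakly continuous in the messages. DRMs and fixed schedules are continuous. A game with compact metric strategy sets and continuous payoffs has a mixed Nash equilibrium (Glicksberg (1952)). Hence every profile of continuous mechanisms has a continuation equilibrium.

\begin{definition}\label{def:robust}
A profile $\hat\gamma$ robustly supports $(s,d)$ if:
\begin{enumerate}
\item some continuation equilibrium at $\hat\gamma$ yields $(s,d)$;
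\item for every $m$, every mechanism $\gamma^m$, and every continuation equilibrium at $(\gamma^m,\hat\gamma^{-m})$, principal $m$'s expected payoff is at most $v^m$;
\item a continuation equilibrium exists after each unilateral deviation to fixed schedules.
\end{enumerate}
It fully supports $(s,d)$ if, in addition, finitely many rounds of deleting strictly dominated strategies in the message game at $\hat\gamma$ leave only profiles that yield $(s,d)$ under every optimal choice of actions.
\end{definition}

Condition 2 includes $\gamma^m=\hat\gamma^m$, since a principal can always relabel his messages. It also includes discontinuous deviations. Condition 3 is automatic for continuous $\hat\gamma$. If principals choose among all continuous mechanisms, a continuous profile that robustly supports $(s,d)$ is part of a subgame perfect equilibrium under every selection of continuation equilibria off the path.

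\subsubsection{Equilibrium characterization}

An agent who earns no rent may have unpaid actions that she likes as much as $s_n$. Let
\[
S^0_n=\{s_n\}\cup\{a_n\in S_n:F_n(a_n)=u_n\},\qquad S^0=\prod_nS^0_n.
\]
An allocation satisfies the condition TB (Tie Breaking) if
\[
G^m(a)-\sum_{n:\,a_n=s_n}d^m_n\leq v^m\qquad\text{for all }m\text{ and all }a\in S^0.
\]
If all agents earn rents, then $S^0=\{s\}$ and TB holds automatically.

\begin{theorem}[Robust Folk Theorem]\label{thm:robust}
An allocation is robustly supported if and only if it satisfies PIR, AM, and TB. The supporting mechanisms can be chosen continuous, with pure messages on the equilibrium path.
\end{theorem}

\begin{proof}
See Appendix B.
\end{proof}

The construction has to solve three problems. First, agents may conceal a deviation that changes their actions. We let each agent bet on her own action, so that concealment leaves money on the table. Second, a deviator may simply pay less for the same actions. We let each agent request a small probability of an alternative offer worth almost exactly $u_n$. She does so as soon as she is underpaid.

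Third, the deviator cannot in general be identified. Whether one principal or another adds a given bribe to his equilibrium mechanism, the agents face the same game. We therefore use a punishment that does not depend on his name. Fix $p^m\in\arg\min G^m$, let $\one_{a_n}$ be the indicator of the action $a_n$, and set
\begin{equation}\label{w}
w^j_n=1+\frac1{M-1}\sum_{i\in\mathcal M}\one_{p^i_n}-\one_{p^j_n}.
\qquad\text{Then}\qquad
\sum_{j\neq m}w^j_n=M-1+\one_{p^m_n}
\end{equation}
for every $m$, and $0\leq w^j_n\leq2$. If each principal is supposed to offer a large multiple of $w^j$, then whoever withholds his offer brings about his own worst outcome.

Theorem \ref{thm:robust} leaves agents free to trigger the punishment when nobody has deviated. The next result rules this out.

\begin{theorem}[Folk Theorem with a Unique Outcome]\label{thm:full}
Every interior allocation is fully supported by continuous mechanisms, with two rounds of deletion. Every continuation equilibrium at these mechanisms yields the allocation.
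\end{theorem}

\begin{proof}
See Appendix C.
\end{proof}

Each agent now forecasts the probability that she will leave $s_n$, and her stakes rise with the other agents' forecasts. At high stakes, each principal lets her choose between a sure payment for $s_n$ and a punishment lottery. The lotteries of different principals sometimes reward different actions, so each additional lottery is worth less. We calibrate them so that she takes all the sure payments when $M$ principals offer high stakes, and all the lotteries when $M-1$ do. A false alarm then changes no action, so nobody wants to forecast a change. A real deviator must either match the high stakes or be punished.

\subsection{Agents with Two Actions and the Limits of the Results}

In the games of Han and Leal's experiment, each agent has two actions. In such games DRMs cannot give either theorem.

\begin{proposition}\label{prop:det}
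Suppose that some agent has exactly two actions. Then no interior allocation is robustly supported by deterministic mechanisms with pure messages on the equilibrium path.
\end{proposition}

\begin{proof}
See Appendix D.
\end{proof}

For example, their game G1 has $F_1=F_2=0$ and gross payoffs
\[
\begin{array}{c|cc}
&L&R\\\hline
U&(40,40)&(0,60)\\
D&(60,0)&(10,10)
\end{array}
\]
An allocation with actions $(U,L)$ is in $Z^*$ when each principal pays at most 40 in total. By Theorem \ref{thm:robust}, it is robustly supported exactly when, in addition, each agent receives something. The allocation in which all four transfers equal 1 gives each principal 38. It is fully supported, although no truthful DRM equilibrium supports it robustly.

None of the three families of inequalities in (\ref{interior}) can be made weak in Theorem \ref{thm:full}.

\begin{proposition}\label{prop:boundary}
Continuous mechanisms cannot fully support $(s,d)$ in any of the following cases:
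\begin{enumerate}
\item[(a)] some agent receives a positive transfer but earns no rent;
\item[(b)] $M=2$, all $F_n=0$, principal 2 pays nothing, and $s$ does not maximize $G^1$;
\item[(c)] $M=2$, all $F_n=0$, both PIR constraints bind, and $G^1$ and $G^2$ have the same unique minimizer $p\neq s$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix D.
\end{proof}

Our results concern self-enforcing collusion, and they cannot be extended to binding side contracts. Suppose that all $F_n=0$ and that the agents jointly maximize their total payoff, which is $D=\sum_nu_n$ on the path. They can then never expect more than $D$ from the rivals of principal $m$. Let $m$ offer each agent $h>0$ for her part of his best action profile. The agents can secure $Nh$, so the expected number who decline is at most $D/h$. Choosing $h$ optimally, equilibrium requires
\[
v^m\geq\max G^m-2\sqrt{ND\,(\max G^m-\underline G^m)}.
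\]
In G1, this excludes $(U,L)$ with small transfers.

\section{Conclusion\label{sec:concl}}

The static folk theorem for games played through agents does not depend on agents' willingness to coordinate on the truth. With lotteries, requiring deviations to fail in every continuation equilibrium removes only the boundary allocations that violate TB. Every interior allocation can also be made the unique outcome of the agents' game. We have not determined exactly which boundary allocations admit such uniqueness. Our mechanisms also rely on large payments off the path, which the model permits. Budget limits would call for a different analysis.

\section{Appendix}

\subsection{Appendix A: Proof of Lemma \ref{lem:Z} and Preliminaries}

The \emph{oscillation} of a function is its maximum minus its minimum. Let $B$ be the largest oscillation of any $G^m$.

\medskip
\begin{proof}[Proof of Lemma \ref{lem:Z}]
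Transfers are non-negative, so AM implies $u_n\geq\overline F_n$. The schedules $d^m_n\one_{s_n}$ give the converse. By offering nothing, principal $m$ secures $\underline G^m$. If a rival offers each agent a sufficiently large amount for $p^m_n$, any other action profile costs $m$ at least $B$. Hence $\underline V^m=\underline G^m$.
\end{proof}

\noindent\textbf{A basic lottery.} Fix $(s,d)\in Z^*$. For each $n$, choose $b_n\neq s_n$ and put $g_n=u_n-F_n(b_n)$. Fix $Q>M\max\{M,\,2+\max_ng_n\}$. Throughout, $\varepsilon,\bar y>0$ are small enough that
\begin{equation}\label{small}
\begin{gathered}
M\varepsilon\leq1,\qquad M\bar y\leq\tfrac12,\qquad Q\bar y^2\leq\tfrac12,\\
\varepsilon+Q\bar y^2\leq d^j_n\quad\text{whenever }d^j_n>0,\\
M(2\varepsilon+Q\bar y^2)+\bar y<u_n-F_n(a_n)\quad\text{whenever }a_n\notin S^0_n.
\end{gathered}
\end{equation}
For a \emph{forecast} $x\in[0,1]$ by agent $n$, her \emph{score} is the function
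\[
r_x=2x(1-\one_{s_n})-x^2
\]
on $S_n$. For a \emph{request} $y\in[0,\bar y]$ to principal $j$, let $I^j$ equal 1 if a uniform draw in his seed is at most $y$, and 0 otherwise. Define
\[
\beta^j_n(x,y)=(d^j_n-Qy^2)\one_{s_n}+\varepsilon r_x+I^jg_n\one_{b_n}.
\]
This schedule is non-negative when $d^j_n>0$. We will use the fact that a sum $I$ of independent Bernoulli variables satisfies
\begin{equation}\label{pairs}
\E(I-1)^+\leq\E\binom I2\leq\tfrac12(\E I)^2.
\end{equation}

\begin{lemma}\label{lem:base}
Suppose that agent $n$ earns a rent and $d^j_n>0$ for all $j$. Then
\[
\E\max\Big[F_n+\sum_j\beta^j_n(x^j,y^j)\Big]\leq u_n,
\]
with equality only if $x^j=y^j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $X=\sum_jx^j$, $Y=\sum_jy^j$, and $I=\sum_jI^j$. If $I=0$, then $s_n$ is optimal by (\ref{small}) and gives $u_n-Q\sum_j(y^j)^2-\varepsilon\sum_j(x^j)^2$. If $I\geq1$, no action gives more than $u_n+(I-1)g_n+2\varepsilon X-\varepsilon\sum_j(x^j)^2$. We have $\PP(I\geq1)\leq Y\leq1/2$. By (\ref{pairs}) and the Cauchy--Schwarz inequality, the expectation is at most
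\begin{multline*}
u_n-\frac{Q}{2M}Y^2+\frac{g_n}2Y^2+2\varepsilon XY-\frac\varepsilon MX^2\\
=u_n-\Big(\frac Q{2M}-\frac{g_n}2-\varepsilon M\Big)Y^2-\frac\varepsilon M(X-MY)^2.
\end{multline*}
The coefficient in large parentheses is positive.
\end{proof}

\noindent\textbf{Notation after a deviation.} Consider a continuation equilibrium after a deviation by $m$, and call the other principals \emph{conformers}. Let $\tau_n$ be $m$'s realized schedule for agent $n$, which is $\mathcal G$-measurable. Write
\[
\rho_n=\tau_n(a_n),\qquad\E_n=\E[\,\cdot\mid\mathcal F_n],\qquad q_n=\PP(a_n\neq s_n\mid\mathcal F_n).
\]
We may assume that $\E\rho_n<\infty$, since otherwise $m$'s payoff is $-\infty$. An agent can change her messages on any event in $\mathcal F_n$, so her incentive constraints hold conditionally on $\mathcal F_n$.

The changes of message considered below leave the message to $m$, and hence $\tau_n$, unchanged. We bound their payoff from below by evaluating the maximum in (\ref{payoff}) at a convenient action. In particular, suppose that the forecast $x^j_n$ sent to a conformer enters agent $n$'s own schedules only through a fixed positive multiple of her score. Then
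\begin{equation}\label{truth}
x^j_n=q_n\quad\text{almost surely},
\end{equation}
because $\E_n[r_{q_n}(a_n)-r_{x^j_n}(a_n)]=(x^j_n-q_n)^2$.

\subsection{Appendix B: Proof of Theorem \ref{thm:robust}}

We begin with necessity. In a continuation equilibrium that yields $(s,d)$, the maximum of $F_n+\sum_mt^m_n$ is $u_n$ almost surely. Hence $u_n\geq\overline F_n$, and every action in $S^0_n\setminus\{s_n\}$ is optimal and unpaid. Replacing $s$ by any $a\in S^0$ gives another continuation equilibrium, so Condition 2 of Definition \ref{def:robust} implies TB. Conditions 2 and 3, applied to zero schedules, give $v^m\geq\underline G^m$.

For sufficiency, let $(s,d)$ satisfy PIR, AM, and TB. Agent $n$ sends principal $j$ a forecast $x^j_n\in[0,1]$, a request $y^j_n\in[0,\bar y]$, and a bit $z^j_n\in\{0,1\}$. Whatever her action, he pays her the bonus
\[
z^j_n\sum_{i\neq n}(x^j_i+y^j_i+z^j_i).
\]
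He adds a \emph{quiet schedule} if $z^j_i=0$ for all $i\neq n$, and an \emph{alarm schedule} otherwise. Neither depends on her own bit. Alarm schedules, and two extra message components that only they use, are defined in Steps 4 and 5. With $(x,y)=(x^j_n,y^j_n)$, the quiet schedules are as follows.
\begin{enumerate}
\item[(I)] If agent $n$ earns no rent, principal $j$ offers $d^j_n\one_{s_n}$, plus $\varepsilon x$ for each action outside $S^0_n$.
\item[(II)] If she earns a rent and every principal pays her, he offers $\beta^j_n(x,y)$.
\item[(III)] Otherwise she earns a rent and $O_n=\{j:d^j_n=0\}$ is nonempty. Each $j\notin O_n$ offers $d^j_n\one_{s_n}+\varepsilon r_x$. Each $j\in O_n$ offers $\varepsilon x(1-\one_{s_n})$. One designated $o\in O_n$ adds $I^o(g_n-\varepsilon|O_n|-y)\one_{b_n}$.
\end{enumerate}
These schedules are non-negative by (\ref{small}). Their laws, like those of the alarm schedules below, are continuous in the messages.

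\medskip
\noindent\textbf{Step 1: The equilibrium path.} Zero forecasts, requests, and bits, followed by $s$, yield $(s,d)$. An agent who changes her messages alone gets no bonus and still faces quiet schedules. She cannot exceed $u_n$ in case (I), by (\ref{small}), or in case (II), by Lemma \ref{lem:base}.

In case (III), let $X$ be the sum of her forecasts to principals outside $O_n$, and let $y$ be her request to $o$. Action $s_n$ gives at most $u_n-\varepsilon X^2/M$. By (\ref{small}), only $b_n$ can do better, and only if $I^o=1$. It then does better by at most $2\varepsilon X-y$. Her expected payoff is thus at most
\[
u_n-\frac\varepsilon MX^2+y(2\varepsilon X-y)^+\leq u_n-\frac\varepsilon MX^2+\varepsilon^2X^2\leq u_n.
\]

\noindent\textbf{Step 2: Alarms are common knowledge.} Fix a deviation by $m$, a continuation equilibrium, and a conformer $j$. Almost surely, $z^j_n=1$ whenever the sum in agent $n$'s bonus is positive. Since $N\geq2$, it follows that either all forecasts, requests, and bits sent to $j$ are zero, or all bits sent to $j$ equal one. Let $J$ be the set of conformers for whom the latter holds.

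Every agent knows $J$ from her own bits. Conditioning on a value of $J$ therefore preserves the incentive constraints. It also preserves the laws and independence of the conformers' seeds. So we may assume that $J$ is constant. Then
\begin{equation}\label{quiet}
\text{if some conformer is not in }J,\text{ then }a\in S^0\text{ almost surely}.
\end{equation}
Indeed, if $\PP(a_n\notin S^0_n)=q>0$, sending him a forecast $x\in(0,q)$ gains at least $\varepsilon(xq-x^2)>0$.

\medskip
\noindent\textbf{Step 3: No alarm.} Let $J=\emptyset$. We claim that $\E\rho_n\geq d^m_n\PP(a_n=s_n)$, and we may assume that $d^m_n>0$. In case (I), choosing $s_n$ requires $u_n-d^m_n+\rho_n\geq\overline F_n=u_n$, which gives the claim.

In cases (II) and (III), $a_n=s_n$ by (\ref{quiet}), so her payoff is $U=u_n-d^m_n+\E\rho_n$. In case (II), let her request $y$ from one conformer. In case (III), all members of $O_n$ are conformers; let her send them the forecast 1 and request $y$ from $o$. By taking $b_n$ if the request succeeds and $s_n$ otherwise, she gets at least $yu_n+(1-y)U-Qy^2$. Letting $y\downarrow0$ gives $U\geq u_n$, which is the claim.

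By (\ref{quiet}) and TB, principal $m$ gets at most $\E[G^m(a)-\sum_{n:a_n=s_n}d^m_n]\leq v^m$.

\medskip
From now on $J\neq\emptyset$. Let $L>0$ bound the oscillation of $F_n$ plus any sum of at most $M$ quiet schedules or scores, for every $n$.

\medskip
\noindent\textbf{Step 4: Alarm schedules when no agent earns a rent.} Choose $a^0_n\in\arg\max F_n$. Then $a^0\in S^0$, and $a^0_n=s_n$ only if agent $n$ is unpaid. So TB gives $G^m(a^0)\leq v^m$. Let every alarm schedule for agent $n$ be $(B+L)\one_{a^0_n}$. Then either $a=a^0$ or principal $m$ pays at least $B$. In both cases he gets at most $v^m$.

\medskip
\noindent\textbf{Step 5: Alarm schedules when some agent earns a rent.} Call her agent 1. Put $\alpha^j=4$ if $p^j_1\neq s_1$ and $\alpha^j=2$ otherwise, and let
\[
\alpha=\sum_j\alpha^j,\qquad\delta=\frac1{M\alpha},\qquad H=\frac{18(B+L)}\delta,\qquad\chi(x)=\min\Big\{1,\frac{4x}{\delta^2}\Big\}.
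\]
Agent 1 also sends principal $j$ an action $k^j\in S_1$. We say that she \emph{buys an option} if $k^j\neq s_1$. Agent 2 also sends a number $f^j\in[0,1]$, and we put $\theta^j=\min\{1,2f^j\}$.

The alarm schedule for $n\geq2$ is $Hw^j_n$. For agent 2 we add the constant $1-(f^j-\chi(x^j_1))^2$. The alarm schedule for agent 1 is $H+1+r_{x^j_1}+H\psi^j$, where
\[
\psi^j=\theta^jw^j_1+(1-\theta^j)\big(\alpha^j\one_{s_1}+\pi^j\big),\qquad
\pi^j=\begin{cases}\iota^j(\alpha-3)\one_{k^j}-\delta/2&\text{if }k^j\neq s_1,\\0&\text{if }k^j=s_1.\end{cases}
\]
Here $\iota^j$ is a Bernoulli variable with mean $\delta$ in $j$'s seed. All these schedules are non-negative.

For $j\in J$, (\ref{truth}) gives $x^j_1=q_1$. Agent 2's quadratic payment then gives $f^j=\E_2\chi(q_1)$. So $\theta^j$ takes a common value $\theta$ on $J$.

Apart from $\tau_1$ and terms that depend neither on her action nor on her options, agent 1's payoff function is $H\psi+e$. Here $\psi=\sum_{j\in J}\psi^j$ has oscillation at most $M\alpha=1/\delta$. The function $e$ has oscillation at most $L$ and does not depend on her options. Let $\psi_0$ be the value of $\psi$ when she buys no options. Note that $\psi(s_1)\leq\psi_0(s_1)$.

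Suppose that some fixed $k\neq s_1$ satisfies, almost surely,
\begin{equation}\label{option}
\psi_0(k)+(1-\theta)(\alpha-3)\geq\psi_0(s_1)+1.
\end{equation}
She can buy the single option $k$ from one $j\in J$, take $k$ if $\iota^j=1$, and take $s_1$ otherwise. This gives at least $H\E_1\psi_0(s_1)+H\delta/2+\min e$. Her equilibrium payoff is at most $H\E_1\psi_0(s_1)+Hq_1/\delta+\max e+\E_1\rho_1$. Since $L\leq H\delta/8$, (\ref{option}) implies
\begin{equation}\label{costly}
\E_1\rho_1\geq H\delta/8\quad\text{on the event }\{q_1\leq\delta^2/4\}.
\end{equation}
There are three cases.

\emph{Case 1: some conformer is not in $J$.} Since $S^0_1=\{s_1\}$, (\ref{quiet}) gives $q_1=0$, so $\theta=0$. At least two principals are outside $J$, so $\sum_{j\in J}\alpha^j\leq\alpha-4$. Thus (\ref{option}) holds for any $k\neq s_1$. By (\ref{costly}), $\E\rho_1\geq B$, and principal $m$ gets at most $\underline G^m\leq v^m$.

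\emph{Case 2: $J=\mathcal M\setminus\{m\}$ and $p^m_1\neq s_1$.} Now $\sum_{j\in J}\alpha^j=\alpha-4$. By (\ref{w}), (\ref{option}) holds with $k=p^m_1$. Markov's inequality and (\ref{costly}) give
\[
\PP(\theta<1)\leq2\,\E[1-\chi(q_1)]\leq2\,\PP(q_1<\delta^2/4)\leq\frac{16}{H\delta}\E\rho_1.
\]
If $\theta=1$, then $\psi=M-1+\one_{p^m_1}$, so $a_1\neq p^m_1$ requires $\rho_1\geq H-L\geq H/2$. Hence, for $n=1$,
\begin{equation}\label{escape}
\PP(a_n\neq p^m_n)\leq\frac{18}{H\delta}\E\rho_n.
\end{equation}

\emph{Case 3: $J=\mathcal M\setminus\{m\}$ and $p^m_1=s_1$.} Now $\sum_{j\in J}\alpha^j=\alpha-2$. Let $\nu$ be the number of options she buys, and let $I$ be the number of these with $\iota^j=1$. Then $\psi(s_1)=\psi_0(s_1)-(1-\theta)\nu\delta/2$, and every $k\neq s_1$ satisfies
\[
\psi(k)\leq\psi(s_1)-1+(1-\theta)\alpha(I-1)^+.
\]
By (\ref{pairs}), $\E[\alpha(I-1)^+\mid\mathcal G]\leq\alpha\nu^2\delta^2/2\leq\nu\delta/2$. Therefore $\E\psi(a_1)\leq\E\psi_0(s_1)-\PP(a_1\neq s_1)$. She could buy no options and take $s_1$, so $\E\rho_1\geq(H-L)\PP(a_1\neq s_1)$. Again (\ref{escape}) holds for $n=1$.

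In Cases 2 and 3, (\ref{w}) shows that an agent $n\geq2$ avoids $p^m_n$ only if $\rho_n\geq H-L$. So (\ref{escape}) holds for all $n$, and principal $m$ gets at most
\[
\underline G^m+\sum_n\big[B\,\PP(a_n\neq p^m_n)-\E\rho_n\big]\leq\underline G^m\leq v^m.\qquad\blacksquare
\]

\subsection{Appendix C: Proof of Theorem \ref{thm:full}}

Fix an interior allocation. We first construct the high-stakes choice for agent $n$. Given $\eta>0$, let $\xi^j$ equal $\one_{s_n}$ with probability $\eta$, $\one_{b_n}$ with probability $\eta$, and zero otherwise, independently across $j$. Put $\kappa=\eta^3$ and
\[
\ell^j_0=\one_{s_n},\qquad
\ell^j_1=1-2M\eta+M\big(M-\tfrac32\big)\eta^2+M\xi^j+\kappa w^j_n.
\]
For $J\subseteq\mathcal M$ and $k\in\{0,1\}^J$, let $W_J(k)=\E\max\sum_{j\in J}\ell^j_{k^j}$. Let $W^*_J$ be its value when all $k^j=1$.

\begin{lemma}\label{lem:menu}
For all sufficiently small $\eta$:
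\begin{enumerate}
\item[(a)] for $k\in\{0,1\}$, we have $0\leq\ell^j_k\leq M+1$, $\ell^j_k(s_n)\geq1/2$, and $\E\ell^j_k(s_n)\leq1$;
\item[(b)] $W_{\mathcal M}(k)\leq M-\kappa$ for every $k\neq0$;
\item[(c)] for $J=\mathcal M\setminus\{m\}$, every $k\in\{0,1\}^J$, and every random action $a_n$,
\[
\E\sum_{j\in J}\ell^j_{k^j}(a_n)\leq W^*_J-\kappa\big[\PP(a_n\neq p^m_n)-2M\eta\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions, since $\E\ell^j_1(s_n)=1-M\eta+O(\eta^2)$.

Let $h$ be the number of $j\in J$ with $k^j=1$. Among them, let $X_s$ have $\xi^j=\one_{s_n}$ and let $X_b$ have $\xi^j=\one_{b_n}$. Since $|J|-h\leq M$,
\[
\max\{|J|-h+MX_s,\ MX_b\}=M\max\{X_s,X_b\}+(|J|-h)\,\mathbb I[X_s\geq X_b].
\]
Also $\E\max\{X_s,X_b\}=2h\eta-\E\min\{X_s,X_b\}=2h\eta-h(h-1)\eta^2+O(\eta^3)$. Adding the constant terms gives
\[
W_J(k)=|J|+Mh\big(M-h-\tfrac12\big)\eta^2-(|J|-h)\PP(X_b>X_s)+O(\eta^3),
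\]
where $\PP(X_b>X_s)=h\eta+O(\eta^2)$.

Thus $W_J(k)-|J|$ is zero if $h=0$, and negative of order $\eta$ if $0<h<|J|$. It is negative of order $\eta^2$ if $h=|J|=M$, and positive of order $\eta^2$ if $h=|J|=M-1$. This proves (b), and it proves (c) unless all $k^j=1$. In that case, with probability at least $1-2M\eta$ all $\xi^j$ vanish, and by (\ref{w}) the sum of the schedules is a constant plus $\kappa\one_{p^m_n}$. On this event any other action loses $\kappa$, which gives (c).
\end{proof}

\noindent\textbf{The mechanisms.} Agent $n$ sends principal $j$ a message $(x^j_n,y^j_n,k^j_n)\in[0,1]\times[0,\bar y]\times\{0,1\}$. Her \emph{stake} with him is
\[
\theta^j_n=\max_{i\neq n}\min\Big\{1,K\sqrt{x^j_i}\Big\}.
\]
When her message is $(x,y,k)$, he offers her
\begin{equation}\label{mech}
t^j_n=\beta^j_n(x,y)+H\theta^j_nD^j,\qquad D^j=\ell^j_k-Qy^2\one_{s_n}+MI^j\one_{b_n}.
\end{equation}
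The same $I^j$ appears in both terms, and it is independent of $\xi^j$. The constants are chosen in the following order.
\begin{enumerate}
\item Choose $\eta$ so that Lemma \ref{lem:menu} holds for every agent and $3MNB\eta\leq\min_m(v^m-\underline G^m)$.
\item Choose $\varepsilon,\bar y$ satisfying (\ref{small}) and $M(Q\bar y^2+M\bar y)\leq\kappa\eta/2$.
\item Let $L$ bound $|F_n+\sum_{j\neq m}\beta^j_n|$ for all $m,n$. Choose
\[
H\geq\max\big\{2L/(\kappa\eta),\ N+B+NB(1+M^2/\kappa)\big\}.
\]
\item Let $R$ bound the oscillation of $F_n+\sum_{j\neq m}t^j_n$ for all $m,n$ and all stakes in $[0,1]$. Choose $K\geq\max\{1/\bar y,\ Q(1+H)+2R\}$.
\end{enumerate}
The schedules are non-negative by (\ref{small}) and Lemma \ref{lem:menu}(a), and the mechanisms are continuous.

\medskip
\noindent\textbf{Step 1: Two rounds of deletion.} Suppose that an agent sends different forecasts to different principals. Replacing them by their average keeps $\sum_jx^j_n$ fixed and lowers $\sum_j(x^j_n)^2$. This strictly raises her total payment for every action. So after one round, each agent sends a common forecast, and each agent's stake $\theta$ is the same with all principals.

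We claim that $\E\max\sum_jD^j\leq M$. Let $Y=\sum_jy^j_n$ and $I=\sum_jI^j$. If some $k^j_n=1$, Lemma \ref{lem:menu}(b) gives the bound $M-\kappa+MY\leq M$. If all $k^j_n=0$, the maximum is $M-Q\sum_j(y^j_n)^2$ when $I=0$ and $MI$ otherwise. By (\ref{pairs}), its expectation is at most $M-QY^2/(2M)+MY^2/2\leq M$.

The maximum of a sum is at most the sum of the maxima. So by Lemma \ref{lem:base}, her payoff is at most $u_n+H\theta M$, and it is strictly less unless all her forecasts and requests are zero. Sending $(0,0,0)$ to everyone attains this bound for every $\theta$. Hence after the second round all forecasts and requests are zero. Then all stakes are zero, $t^j_n=d^j_n\one_{s_n}$, and $s_n$ is uniquely optimal.

In both rounds the dominating message is a measurable function of the dominated one. So every continuation equilibrium almost surely uses surviving messages, and yields $(s,d)$.

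\medskip
Now fix a deviation by $m$ and a continuation equilibrium. By (\ref{truth}), each agent sends the forecast $q_n$ to every conformer. Put
\[
\chi_n=\min\{1,K\sqrt{q_n}\},\qquad\theta_n=\max_{i\neq n}\chi_i.
\]
Then $\theta_n$ is her stake with every conformer. Let $\Omega_1$ be the event that all $\chi_n$ equal one, and let $\Omega_0$ be its complement. Writing $\E[X;A]$ for the integral of $X$ over $A$, put
\[
\mu=\E\big[\max_n\chi_n;\,\Omega_0\big].
\]
Note that $\PP(\Omega_0\cap\{\chi_n=1\})\leq\mu$.

\medskip
\noindent\textbf{Step 2: Keeping forecasts low is costly.} Let $U=u_n-d^m_n+(M-1)H\E_n\theta_n$. By Lemma \ref{lem:menu}(a), agent $n$'s conditional equilibrium payoff is at most $U+Rq_n+\E_n\rho_n$.

She could send $(0,y,0)$ to one conformer and $(0,0,0)$ to the rest. The request succeeds with probability $y$, independently of $\mathcal G$. If it succeeds, action $b_n$ gives at least $u_n+MH\theta_n$, whose conditional mean is $U+d^m_n+H\E_n\theta_n$. If it fails, she faces a $\mathcal G$-measurable payoff function. Evaluating this function at her original action $a_n$ shows that its maximum has conditional mean at least $U-Q(1+H)y^2-Rq_n+\E_n\rho_n$. Her incentive constraint therefore implies
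\[
\E_n\rho_n\geq d^m_n+H\E_n\theta_n-Q(1+H)y-2Rq_n/y.
\]
Almost surely this holds for all rational $y\in(0,\bar y]$, and hence for all $y\in(0,\bar y]$. If $\chi_n<1$, then $\sqrt{q_n}<\bar y$. Taking $y=\sqrt{q_n}$, or $y\downarrow0$ if $q_n=0$, gives
\[
\E_n\rho_n\geq d^m_n+H\E_n\theta_n-\chi_n\quad\text{on }\{\chi_n<1\}.
\]
We integrate this over $\{\chi_n<1\}\in\mathcal F_n$ and sum over $n$. On $\Omega_0$, an agent with the smallest $\chi_n$ has $\chi_n<1$ and $\theta_n=\max_i\chi_i$. Moreover, $\PP(\chi_n<1)\geq\PP(\Omega_0)-\mu$, and $\sum_nd^m_n\leq B$ by PIR. We obtain
\begin{equation}\label{pay}
\sum_n\E[\rho_n;\Omega_0]\geq\PP(\Omega_0)\sum_nd^m_n+(H-B-N)\mu.
\end{equation}
Since $q_n\leq\chi_n$, we also have
\begin{equation}\label{low}
\PP(\Omega_0\cap\{a_n\neq s_n\})\leq\E[q_n;\chi_n<1]+\PP(\Omega_0\cap\{\chi_n=1\})\leq\E[\chi_n;\Omega_0]\leq\mu.
\end{equation}

\noindent\textbf{Step 3: High forecasts bring punishment.} On the event $\{\chi_n=1\}$, let agent $n$ switch to $k^j_n=1$ with every conformer and change nothing else. On $\Omega_0\cap\{\chi_n=1\}$ she loses at most $H(M-1)(M+1)\leq HM^2$.

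On $\Omega_1$ her payoff function is $H\sum_{j\neq m}\ell^j_{k^j_n}+\tau_n+e$, where $e$ does not depend on the $k^j_n$ and
\[
\E\big[\max|e|\ \big|\ \mathcal G\big]\leq L+HM(Q\bar y^2+M\bar y)\leq H\kappa\eta.
\]
We apply Lemma \ref{lem:menu}(c) conditionally on $\mathcal G$ and use $\tau_n\geq0$. On $\Omega_1$, her conditional gain from switching is at least
\[
H\kappa\big[\PP(a_n\neq p^m_n\mid\mathcal G)-2M\eta\big]-2H\kappa\eta-\E[\rho_n\mid\mathcal G].
\]
Her total expected gain is not positive, and $2M+2\leq3M$. Hence
\begin{equation}\label{high}
\PP(\Omega_1\cap\{a_n\neq p^m_n\})\leq3M\eta\,\PP(\Omega_1)+\frac{\E[\rho_n;\Omega_1]}{H\kappa}+\frac{M^2}\kappa\mu.
\end{equation}

\noindent\textbf{Step 4: The deviator's payoff.} We compare $G^m(a)$ with $G^m(s)$ on $\Omega_0$, and with $G^m(p^m)=\underline G^m$ on $\Omega_1$. By (\ref{pay}), (\ref{low}), and (\ref{high}),
\begin{align*}
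\E\Big[G^m(a)-\sum_n\rho_n\Big]\leq{}&v^m\PP(\Omega_0)+(\underline G^m+3MNB\eta)\PP(\Omega_1)\\
&+\Big[N+B+NB\Big(1+\frac{M^2}\kappa\Big)-H\Big]\mu+\Big(\frac B{H\kappa}-1\Big)\sum_n\E[\rho_n;\Omega_1].
\end{align*}
The first two terms sum to at most $v^m$ by the choice of $\eta$. The last two are non-positive by the choice of $H$. $\blacksquare$

\subsection{Appendix D: Proofs of Propositions \ref{prop:det} and \ref{prop:boundary}}

\begin{proof}[Proof of Proposition \ref{prop:det}]
We adapt the cost-minimization argument of Bernheim and Whinston (1986) and Prat and Rustichini (2003). Let $S_n=\{s_n,b_n\}$, and fix the pure messages on the path. Let $\bar t^j$ be the supremum of the payments for $b_n$ that agent $n$ can obtain from principal $j$ by changing her own message. Optimality gives $\sum_j\bar t^j\leq g_n$. Since $g_n>0$, some $m$ satisfies $\sum_{j\neq m}\bar t^j\leq g_n-\delta$ for some $\delta\in(0,d^m_n)$.

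Let $m$ offer the fixed schedule $(d^m_n-\delta)\one_{s_n}$ to agent $n$ and $d^m_i\one_{s_i}$ to each $i\neq n$. These schedules lie below those he assigned on the path. So, given the other agents' old messages, no $i\neq n$ can get more than $u_i$, and agent $n$ cannot get more than $u_n-\delta$ with either action. The old messages to the other principals, followed by $s$, thus form a continuation equilibrium. Principal $m$ gains $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
Suppose that continuous mechanisms fully support $(s,d)$. By continuity, every message in the support of a mixed Nash equilibrium of the message game is a best reply to that equilibrium. By induction, every best reply to a Nash equilibrium survives every round of deletion.

(a) This agent has an action $a_n\neq s_n$ with $F_n(a_n)=u_n$. It is optimal at any profile that yields $(s,d)$, a contradiction.

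(b) Take a Nash equilibrium and a profile $c$ in its support. At every profile in the support, principal 1 pays agent $n$ her entire payoff $u_n$ for $s_n$. So $(c^1_n,\tilde c^2_n)$ is a best reply for every message $\tilde c^2_n$. Hence every profile $(c^1,\tilde c^2)$ survives and yields $(s,d)$. It follows that, whatever messages principal 2 receives, $t^2_n\leq u_n$ almost surely. Let $a$ maximize $G^1$. By offering $(u_n+\delta)\one_{a_n}$ to each agent, principal 1 obtains $a$ at the extra cost $N\delta$. This is profitable for small $\delta$.

(c) Let $\sigma^j$ be a Nash equilibrium of the message game when $j$'s rival offers nothing. The rival must get his minimum gross payoff, so $p_n$ maximizes $t^j_n$ almost surely under $\sigma^j$. On the path, let the agents play $\sigma^1$ and $\sigma^2$ independently. By taking $p_n$, agent $n$ receives the sum of her payoffs in these two equilibria. She cannot do better, because $\max(t^1_n+t^2_n)\leq\max t^1_n+\max t^2_n$. This is a Nash equilibrium in which $p\neq s$ is optimal, a contradiction.
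\end{proof}

\end{document}
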